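\documentclass[11pt]{imsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Metric Balls and the Horospherical Centerpoint Theorem on Hadamard Manifolds}
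\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Metric Balls and Horospherical Centerpoints}

\begin{abstract}
Jiang, Chang and Mostajeran proved that every Borel probability measure on a $d$-dimensional Hadamard manifold has a point of horospherical depth at least $1/(d+1)$, and deduced that the Busemann median exists. We give a short, elementary proof of this theorem in full generality. The depth of a point equals one minus the supremum of the masses of the closed balls that miss it. It is therefore enough to intersect the balls of mass greater than $d/(d+1)$, and for finitely many such balls a common point is found by minimizing the sum of the squared distances to them. The proof does not smooth the measure or differentiate Busemann functions, and it invokes no fixed-point theorem, Helly theorem or earlier centerpoint theorem. The same tools show that the constant is optimal on every Hadamard manifold. They also give a brief proof that the median is unique in negative curvature, with the non-atomicity hypothesis removed.
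\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

\subsection{The Euclidean model}

The halfspace depth of a point $z\in\R^d$ is the infimum of the masses of the closed halfspaces containing $z$ \cite{tukey}. By Rado's centerpoint theorem, every probability measure has a point of depth at least $1/(d+1)$ \cite{rado,donoho}. This bound guarantees that the deepest points are central, and it underlies their resistance to contamination \cite{donoho}. The textbook proof has two parts. Any $d+1$ convex sets of mass greater than $d/(d+1)$ meet, by the union bound, and Helly's theorem then supplies a point common to all compact convex sets of such mass \cite{dgk}.

\subsection{The curved problem and earlier proofs}

Jiang, Chang and Mostajeran \cite{jcm} carried halfspace depth to Hadamard manifolds by using horospheres in place of hyperplanes. Their centerpoint theorem \cite[Theorem 5.4]{jcm} retains the constant $1/(d+1)$ and places no condition on the measure. Its proof smooths the measure with the heat kernel, applies Rusciano's centerpoint theorem for tangent halfspaces \cite{rusciano}, and compares the two kinds of halfspace through the gradient of a Busemann function. Tightness and joint upper semicontinuity of the depth then remove the smoothing. Rusciano's theorem itself rests on the Euclidean centerpoint theorem, a Hausdorff-continuity result for sets of approximate centerpoints, and Brouwer's fixed-point theorem.

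Since horoballs are convex, one could instead repeat the textbook proof with a Helly theorem for Hadamard manifolds. Such a theorem was obtained by nonsmooth analysis in \cite{ltz} and by topological methods in \cite{ivanov}; see also \cite{bento}. Louvet and Paindaveine \cite{lp} use Helly numbers in this way for a different depth, built from metric bisectors. That route is valid here, but it leaves the geometric work inside the cited theorem. Our aim is an argument that stays short when all of this work is included.

\subsection{Balls in place of horoballs}

An open horoball is an increasing union of metric balls. This classical fact lets us express the depth without reference to the boundary at infinity. What remains is an intersection problem for balls, which are compact and whose distance functions have explicit gradients. It is solved by one differentiable minimization, followed by Carath\'eodory's theorem in a single tangent space.

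The ingredients have precedents. Rademacher and Schoenberg \cite{rs} derived Helly's theorem from Carath\'eodory's by minimizing the largest distance to the sets, and the manifold proof in \cite{ltz} is also variational. Minimizing a sum of squared distances is the device in Roudneff's proof of Tverberg's theorem \cite{roudneff}. Our contribution is the reduction of horospherical depth to balls, together with the observation that these Euclidean ideas then need only the cosine inequality.

\subsection{Contributions and scope}

The main result is a self-contained proof of the centerpoint theorem (Theorem \ref{thm:center}), and hence of the existence of the Busemann median. Two supplements use the same geometry: optimality of the constant, and the uniqueness theorem of \cite{jcm} under a weaker hypothesis. Neither is needed for the main proof, and no result of \cite{jcm} is assumed anywhere. Table \ref{table:scope} lists the hypotheses.

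\begin{table}[ht]
\caption{Hypotheses of the results.}
\label{table:scope}
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Result} & \textbf{Geometry} & \textbf{Measure}\\
\midrule
Ball representation (Prop.~\ref{prop:balls}) & Hadamard & Arbitrary\\
Centerpoint theorem (Thm.~\ref{thm:center}) & Hadamard & Arbitrary\\
Existence of the median (Cor.~\ref{cor:median}) & Hadamard & Arbitrary\\
Optimality of the constant (Prop.~\ref{prop:sharp}) & Hadamard & An example with $d+1$ atoms\\
Uniqueness (Thm.~\ref{thm:unique}) & $\Sec_X<0$ & Assumption \ref{ass:interval}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section \ref{sec:background} states the textbook geometry that we use. Section \ref{sec:depth} rewrites the depth in terms of balls. Section \ref{sec:existence} contains the centerpoint theorem, Section \ref{sec:unique} concerns uniqueness, and Section \ref{sec:discussion} compares the proofs. Complete proofs appear in the appendices; that of the centerpoint theorem consists of Appendices \ref{app:lemma}, \ref{app:balls} and \ref{app:center}.

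\section{Distances, rays, and Busemann functions}
\label{sec:background}

Let $X$ be a Hadamard manifold of dimension $d\ge1$, that is, a complete simply connected Riemannian manifold with sectional curvature $\Sec_X\le0$. Let $\PP$ be a Borel probability measure on $X$, and fix an origin $o\in X$. A \emph{ball} always means a closed ball $K(p,r):=\{x:d(x,p)\le r\}$ with $0\le r<\infty$.

\subsection{The cosine inequality}

Balls in $X$ are compact and geodesically convex. Each map $\exp_z:T_zX\to X$ is a diffeomorphism, and its inverse $\log_z$ satisfies $\|\log_zp\|=d(z,p)$. The function $d(\cdot,p)$ is smooth away from $p$, with
\begin{equation}\label{eq:grad}
\grad_z\, d(\cdot,p)=-\frac{\log_zp}{d(z,p)}.
\end{equation}
The cosine inequality \cite[Chapter 12, Lemma 3.1]{docarmo} states that, for all $x,p,z\in X$,
\begin{equation}\label{eq:cos}
d(x,p)\ge\|\log_zx-\log_zp\|.
\end{equation}
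It is strict when $\Sec_X<0$ and the two vectors are linearly independent. The centerpoint theorem uses it only through the consequence
\begin{equation}\label{eq:obtuse}
\langle\log_zx,\log_zp\rangle\le0\quad\Longrightarrow\quad d(x,p)\ge d(z,p).
\end{equation}

\subsection{Busemann functions}

For a unit-speed geodesic ray $\gamma$, the triangle inequality shows that $d(x,\gamma(t))-t$ is nonincreasing in $t$ and bounded below. Its limit is the \emph{Busemann function}
\begin{equation}\label{eq:busemann}
B_\gamma(x):=\lim_{t\to\infty}\bigl(d(x,\gamma(t))-t\bigr)=\inf_{t\ge0}\bigl(d(x,\gamma(t))-t\bigr).
\end{equation}
The visual boundary $\partial X$ is the set of rays modulo the relation of staying a bounded distance apart. Each class $\xi\in\partial X$ contains exactly one ray from each point, and the Busemann functions of rays in one class differ by constants \cite[II.8.2 and II.8.20]{bh}. We write $B_\xi$ for the one that vanishes at $o$. Thus $B_\gamma=B_\xi-B_\xi(z)$ when $\gamma$ is the ray from $z$ to $\xi$.

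\section{Horospherical depth through metric balls}
\label{sec:depth}

We first recall the objects introduced in \cite{jcm}.

\begin{definition}
Put $H^+_{\xi,z}:=\{x\in X:B_\xi(x)\ge B_\xi(z)\}$. The \emph{horospherical depth} is
\[
D(z;\PP):=\inf_{\xi\in\partial X}\PP(H^+_{\xi,z}).
\]
Its \emph{depth regions} are $\DD^\alpha(\PP):=\{z:D(z;\PP)\ge\alpha\}$, its supremum is $D_*(\PP)$, and its set of maximizers $\mu_*(\PP)$ is the \emph{Busemann median}.
\end{definition}

The definition refers to points at infinity, but the depth is determined by the masses of balls.

\begin{proposition}[Ball representation]\label{prop:balls}
For every $z\in X$,
\begin{equation}\label{eq:depth}
D(z;\PP)=1-\sup\{\PP(K):K\text{ a ball},\ z\notin K\}.
\end{equation}
Consequently, for $0<\alpha\le1$,
\begin{equation}\label{eq:region}
\DD^\alpha(\PP)=\bigcap\{K:K\text{ a ball},\ \PP(K)>1-\alpha\},
\end{equation}
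and this set is compact and geodesically convex.
\end{proposition}

In particular, \eqref{eq:region} shows at once that the depth is upper semicontinuous and vanishes at infinity. It remains to decide when the intersection is nonempty.

\section{Centerpoints and existence of the median}
\label{sec:existence}

\subsection{The centerpoint theorem}

\begin{theorem}[Centerpoint; Theorem 5.4 of \cite{jcm}]\label{thm:center}
For every Borel probability measure $\PP$ on a $d$-dimensional Hadamard manifold $X$, there is a point $z\in X$ with
\[
D(z;\PP)\ge\frac1{d+1}.
\]
\end{theorem}

\begin{proof}[Proof Sketch]
By \eqref{eq:region} and compactness, it suffices to intersect finitely many balls of mass greater than $d/(d+1)$. Let $z$ minimize the sum of the squared distances to them. If some of the balls miss $z$, the directions from $z$ to their centers have a vanishing positive combination, and $d+1$ or fewer of these directions already do. By \eqref{eq:obtuse} the corresponding balls have no common point, which contradicts the union bound. Appendix \ref{app:center} has the complete argument.
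\end{proof}

\begin{corollary}\label{cor:median}
The Busemann median $\mu_*(\PP)$ is nonempty, compact and geodesically convex.
\end{corollary}

\subsection{Optimality of the constant}

Rusciano \cite{rusciano} showed, by examples in hyperbolic space, that $1/(d+1)$ is optimal for tangent halfspaces. For horospherical depth, the usual simplex example works on every Hadamard manifold.

\begin{proposition}\label{prop:sharp}
On every $d$-dimensional Hadamard manifold there is a probability measure $\PP$ with $d+1$ atoms such that $D_*(\PP)=1/(d+1)$.
\end{proposition}

\section{Uniqueness in negative curvature}
\label{sec:unique}

The uniqueness theorem \cite[Theorem 6.5]{jcm} assumes that every projected measure $(B_\xi)_\#\PP$ is atomless and has connected support. We need only the second condition.

\begin{assumption}\label{ass:interval}
Each measure $(B_\xi)_\#\PP$, $\xi\in\partial X$, has connected support in $\R$.
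\end{assumption}

This holds whenever $\PP$ has connected support, whether or not $\PP$ has atoms. The geometric input is the strict convexity of horoballs. It is derived in \cite{jcm} from stable Jacobi fields, but it also follows from two applications of \eqref{eq:cos}.

\begin{lemma}\label{lem:strict}
Let $\Sec_X<0$, and let $m$ be an interior point of the geodesic segment joining $x\ne y$. Then $B_\xi(m)<\max\{B_\xi(x),B_\xi(y)\}$ for every $\xi\in\partial X$.
\end{lemma}

\begin{theorem}[Strict quasi-concavity]\label{thm:unique}
Let $\Sec_X<0$ and let Assumption \ref{ass:interval} hold. If $x\ne y$ both have positive depth, then every interior point $m$ of the segment joining them satisfies
\[
D(m;\PP)>\min\{D(x;\PP),D(y;\PP)\}.
\]
Hence $\mu_*(\PP)$ is a single point.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

\subsection{Relation to the other proofs}

Table \ref{table:compare} compares the three routes to Theorem \ref{thm:center}. Steps 2 and 3 of our proof amount to a direct proof of Helly's theorem for balls, and Proposition \ref{prop:balls} is the reason this special case is enough. The measure enters only through continuity from below and the union bound, so atoms and unbounded support need no separate treatment.

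\begin{table}[ht]
\caption{Ingredients of three proofs of the centerpoint theorem.}
\label{table:compare}
\centering\small
\begin{tabular}{llll}
\toprule
 & \textbf{Proof in \cite{jcm}} & \textbf{Via Helly's theorem} & \textbf{This paper}\\
\midrule
Theorem imported & Rusciano \cite{rusciano} & Manifold Helly \cite{ltz,ivanov} & None\\
Source of the point & Brouwer's theorem & Nonsmooth analysis or topology & A $C^1$ minimization\\
Approximation of $\PP$ & Heat kernel & None & None\\
Properties of $B_\xi$ & Convexity, gradient & Convexity, continuity & Definition\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Limitations}

A tangent halfspace at $z$ is in general smaller than the corresponding set $H^+_{\xi,z}$, so our argument does not recover Rusciano's theorem. It also uses the linear structure of $T_zX$, and does not apply as written to singular CAT$(0)$ spaces. Finally, Lemma \ref{lem:strict} fails in the presence of flats, so we do not address the higher-rank uniqueness problem posed in \cite{jcm}.

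\appendix

\section{A Useful Lemma}
\label{app:lemma}

We include the standard proof of Carath\'eodory's theorem, in the form we need.

\begin{lemma}\label{lem:cara}
Let $(v_i)_{i\in I}$ be a nonempty finite family in a $d$-dimensional real vector space, with $\sum_{i\in I}w_iv_i=0$ for some $w_i>0$. Then $\sum_{j\in J}\lambda_jv_j=0$ for some $J\subset I$ with $1\le|J|\le d+1$ and some $\lambda_j>0$.
\end{lemma}

\begin{proof}
Take such a relation with $J$ nonempty and as small as possible. If $|J|>d+1$, there are $c_j$, not all zero, with $\sum_Jc_jv_j=0$ and $\sum_Jc_j=0$. Put $t:=\min\{\lambda_j/c_j:c_j>0\}$. The coefficients $\lambda_j-tc_j$ are nonnegative, have positive sum, and give a relation with fewer nonzero terms. This contradicts minimality.
\end{proof}

\section{Proofs in Sections \ref{sec:depth} and \ref{sec:existence}}

\subsection{Proof of Proposition \ref{prop:balls}}
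\label{app:balls}

\begin{proof}
Let $M$ denote the supremum in \eqref{eq:depth}. Recall that $X\setminus H^+_{\xi,z}=\{B_\gamma<0\}$, where $\gamma$ is the ray from $z$ to $\xi$.

\step{Step 1: $D(z;\PP)\ge1-M$.}
Fix $\xi$, and let $\gamma$ be the ray from $z$ to $\xi$. The balls $K_n:=K(\gamma(n),n-1/n)$, $n\ge1$, miss $z$, and they increase with $n$ by the triangle inequality. If $B_\gamma(x)<0$, then $x\in K_n$ for all large $n$ by \eqref{eq:busemann}. Hence $1-\PP(H^+_{\xi,z})\le\lim_n\PP(K_n)\le M$.

\step{Step 2: $D(z;\PP)\le1-M$.}
Let $K=K(p,r)$ miss $z$, so that $s:=d(z,p)>r$. Let $\gamma$ be the ray from $z$ through $p$. For $x\in K$, \eqref{eq:busemann} gives $B_\gamma(x)\le d(x,p)-s<0$. Hence $D(z;\PP)\le\PP(B_\gamma\ge0)\le1-\PP(K)$.

\medskip
This proves \eqref{eq:depth}. Thus $D(z;\PP)\ge\alpha$ exactly when no ball of mass greater than $1-\alpha$ misses $z$, which is \eqref{eq:region}. Such balls exist because $\PP(K(o,n))\to1$, so their intersection is compact and convex.
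\end{proof}

\subsection{Proof of Theorem \ref{thm:center}}
\label{app:center}

\begin{proof}
Call a ball \emph{heavy} if its mass exceeds $d/(d+1)$.

\step{Step 1: reduction to finitely many balls.}
By \eqref{eq:region}, we must show that the heavy balls have a common point. They are compact, so it suffices to treat finitely many of them, say $K_i=K(p_i,r_i)$ for $1\le i\le n$.

\step{Step 2: minimization.}
Write $a_+:=\max\{a,0\}$. The function
\[
\Phi(y):=\sum_{i=1}^n\bigl(d(y,p_i)-r_i\bigr)_+^2
\]
is continuous and tends to infinity with $d(o,y)$, so it has a minimizer $z$. Let $I:=\{i:z\notin K_i\}$, and suppose for contradiction that $I\ne\varnothing$. For $i\notin I$, the $i$th term of $\Phi(y)$ lies between $0$ and $d(y,z)^2$, so its differential at $z$ is zero. For $i\in I$, the $i$th term is smooth near $z$. By \eqref{eq:grad}, the equation $\grad_z\Phi=0$ therefore reads
\[
\sum_{i\in I}w_i\log_zp_i=0,\qquad w_i:=1-\frac{r_i}{d(z,p_i)}>0.
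\]

\step{Step 3: the union bound.}
Lemma \ref{lem:cara} gives $J\subset I$ with $1\le|J|\le d+1$ and $\lambda_j>0$ such that $\sum_{j\in J}\lambda_j\log_zp_j=0$. Given any $x\in X$, take the inner product of this identity with $\log_zx$. Some $j\in J$ must satisfy $\langle\log_zx,\log_zp_j\rangle\le0$, and then \eqref{eq:obtuse} gives
\[
d(x,p_j)\ge d(z,p_j)>r_j.
\]
The complements of the balls $K_j$, $j\in J$, therefore cover $X$, so
\[
1\le\sum_{j\in J}\PP(X\setminus K_j)<\frac{|J|}{d+1}\le1.
\]
This contradiction shows that $I=\varnothing$, that is, $z\in K_1\cap\dots\cap K_n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:median}}

\begin{proof}
Theorem \ref{thm:center} gives $D_*(\PP)>0$. Hence $\mu_*(\PP)=\bigcap_{0<\alpha<D_*(\PP)}\DD^\alpha(\PP)$. These sets are nested and nonempty, and they are compact and convex by Proposition \ref{prop:balls}. Their intersection is therefore nonempty, compact and convex.
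\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
Let $u_0,\dots,u_d\in T_oX$ be the unit vectors of a regular simplex, so that $\sum_ju_j=0$ and $\langle u_i,u_j\rangle=-1/d$ for $i\ne j$. Put $p_j:=\exp_o(u_j)$ and $x_i:=\exp_o(-\varepsilon u_i)$. For $i\ne j$, the distance $d(x_i,p_j)$ equals $1$ at $\varepsilon=0$ and has derivative $-1/d$ there, by \eqref{eq:grad}. Fix $\varepsilon>0$ so small that $r:=\max_{i\ne j}d(x_i,p_j)<1$, and let $\PP$ be uniform on $x_0,\dots,x_d$. Each ball $K(p_j,r)$ then has mass at least $d/(d+1)$.

For any $z\in X$, some $j$ satisfies $\langle\log_oz,u_j\rangle\le0$, and then $d(z,p_j)\ge1>r$ by \eqref{eq:obtuse}. Thus $D(z;\PP)\le1/(d+1)$ by \eqref{eq:depth}. Theorem \ref{thm:center} gives $D_*(\PP)=1/(d+1)$.
\end{proof}

\section{Proofs in Section \ref{sec:unique}}

\subsection{Proof of Lemma \ref{lem:strict}}

\begin{proof}
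Let $\gamma$ be the ray from $m$ to $\xi$, and put $p:=\gamma(1)$. The vectors $\log_mx$ and $\log_my$ point in opposite directions, so we may assume $\langle\log_mx,\log_mp\rangle\le0$. Then
\[
d(x,p)^2>d(x,m)^2+1.
\]
Indeed, this is the strict form of \eqref{eq:cos} if $\log_mx$ and $\log_mp$ are independent, and otherwise $d(x,p)=d(x,m)+1$ with $d(x,m)>0$.

Now put $u:=\dot\gamma(1)$ and $v:=\log_px$, so that $\log_p\gamma(t)=(t-1)u$. Applying \eqref{eq:cos} at $p$ gives $d(x,\gamma(t))\ge\|(t-1)u-v\|$ for all $t\ge0$. At $t=0$ this yields
\[
d(x,m)^2\ge d(x,p)^2+2\langle u,v\rangle+1>d(x,m)^2+2\langle u,v\rangle+2,
\]
so $\langle u,v\rangle<-1$. For general $t$, Cauchy--Schwarz gives $d(x,\gamma(t))\ge t-1-\langle u,v\rangle$. Hence
\[
B_\xi(x)-B_\xi(m)=B_\gamma(x)\ge-1-\langle u,v\rangle>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

We use one more standard fact. In the cone topology, $\partial X$ is homeomorphic to $S^{d-1}$, and $\xi\mapsto B_\xi(w)$ is continuous for each $w\in X$ \cite[II.8.11 and II.8.13]{bh}.

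\begin{proof}
Put $\alpha:=\min\{D(x;\PP),D(y;\PP)\}>0$, and suppose that $D(m;\PP)\le\alpha$.

\step{Step 1: $\alpha<1$.}
A sufficiently small ball around a point of the support of $\PP$ has positive mass and misses at least one of $x$ and $y$. By \eqref{eq:depth}, the point it misses has depth less than $1$.

\step{Step 2: choice of a direction.}
Choose $\xi_n$ with $\PP(H^+_{\xi_n,m})\to D(m;\PP)$, and pass to a subsequence with $\xi_n\to\xi$. Put $\nu:=(B_\xi)_\#\PP$ and $a:=B_\xi(m)$. Every $w$ with $B_\xi(w)>a$ lies in $H^+_{\xi_n,m}$ for all large $n$. Fatou's lemma therefore gives $\nu((a,\infty))\le D(m;\PP)\le\alpha$.

\step{Step 3: a gap in the support.}
By Lemma \ref{lem:strict}, we may assume $b:=B_\xi(x)>a$. Then
\[
\alpha\le D(x;\PP)\le\nu([b,\infty))\le\nu((a,\infty))\le\alpha.
\]
Thus $\nu$ gives mass $1-\alpha>0$ to $(-\infty,a]$, mass $0$ to $(a,b)$, and mass $\alpha>0$ to $[b,\infty)$. Its support is disconnected, contrary to Assumption \ref{ass:interval}. Hence $D(m;\PP)>\alpha$.

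\medskip
Finally, $\mu_*(\PP)$ is nonempty and its points have positive depth, by Corollary \ref{cor:median} and Theorem \ref{thm:center}. If it contained two distinct points, their midpoint would be strictly deeper, which is impossible.
\end{proof}

\end{document}
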